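\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\dd{\,\mathrm d}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\Var{\mathrm{Var}}
\def\Ent{\mathrm{Ent}}

\begin{document}

\title[Kinetic sine-Gordon dynamics beyond $4\pi$]{Hypocoercivity for the kinetic sine-Gordon dynamics beyond $\beta=4\pi$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic Langevin dynamics of the two dimensional lattice sine-Gordon model is known to relax exponentially fast, uniformly in the lattice spacing, when $\beta<4\pi$. At $\beta=4\pi$ the variance of the force becomes infinite in the continuum limit, and the known proofs stop. We prove exponential convergence in $\mathbb L^2$ for $4\pi\le\beta<16\pi/3$ and every coupling constant. The rate depends on the lattice spacing and on the volume only through the Poincar\'e constant of the Gibbs measure. The proof combines scale-dependent cross terms, a weighted Poincar\'e inequality and a time averaging of the force along the wave flow. We also show that $4\pi$ is a true obstruction for stronger estimates: for every $\beta>4\pi$, the dynamics is not hypercontractive uniformly in the lattice spacing.
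\end{abstract}

\maketitle

\textit{Key words:} Langevin diffusion, hypocoercivity, sine-Gordon model, stochastic quantization, weighted Poincar\'e inequality.

\section{Settings and main results.}

Let $0<\eps\le1\le L$ with $L/\eps\in\mathbb N$, and let $\Lambda=(\eps\mathbb Z/L\mathbb Z)^2$. We write $\int h\dd u=\eps^2\sum_{u\in\Lambda}h(u)$ and equip $\cH=\R^\Lambda$ with the product $h\cdot h'=\int hh'\dd u$. Gradients, kernels and Brownian motions refer to this product. Let $A=1-\Delta$, where $\Delta$ is the lattice Laplacian. For $\beta>0$ and $z\in\R$, the sine-Gordon potential with unit mass is
\[
U(\ph)=\frac12\,\ph\cdot A\ph+V(\ph),\qquad V(\ph)=2z\eps^{-\alpha}\int\cos(b\ph(u))\dd u,\qquad b=\sqrt\beta,\quad \alpha=\frac\beta{4\pi}.
\]
Given a friction $\gamma>0$, the associated Langevin diffusion solves
\[
\left\{\begin{array}{l}
\mathrm d\ph_t=p_t\dd t\\
\mathrm dp_t=-\na U(\ph_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma}\dd W_t .
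\end{array}\right.
\]
Its invariant probability measure is $\mu\propto e^{-U(\ph)-|p|^2/2}\dd\ph\dd p$. We denote by $P_t=e^{t\cL}$ its semi-group, where
\[
\cL=p\cdot\na_\ph-\na U\cdot\na_p+\gamma(\Delta_p-p\cdot\na_p).
\]
This is the lattice version of the damped stochastic wave equation called the hyperbolic sine-Gordon model. We look for rates of convergence to equilibrium which survive the limits $\eps\to0$ and $L\to\infty$.
\medskip

Let us recall what is known. Denote by $\mu_1\propto e^{-U}$ the first marginal of $\mu$, and by $C_P$ the best constant in the Poincar\'e inequality
\[
\Var_{\mu_1}(f)\le C_P\int|\na f|^2\dd\mu_1 .
\]
For $\beta<6\pi$, Bauerschmidt and Bodineau \cite[Theorem 1.6]{BB} proved a logarithmic Sobolev inequality for $\mu_1$. It implies that $C_P$ is bounded uniformly in $\eps$ for all $z$ and $L$, and uniformly in $(\eps,L)$ when $|z|\le z_0$, for some $z_0=z_0(\beta)>0$. See \cite{Radu} for $\beta<8\pi$. This gives the relaxation of the overdamped dynamics.

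For the kinetic dynamics such an inequality is not enough. The usual results of hypocoercivity \cite{HN04,Villani,DMS,CLW} also need a control of $\na^2U$, which is here of order $\eps^{-\alpha}$, with both signs. Two recent works overcome this when $\beta<4\pi$. Barashkov, Di Ges\`u and Laarne \cite{BDL} obtain uniform $\mathbb L^2$ rates for all $z$, from a log-Sobolev inequality and tail estimates for the lowest eigenvalue of $\na^2U$. Li and Lu \cite{LL} obtain uniform rates in entropy and in $\mathbb L^2$ for small $z$, by means of the Polchinski flow, and they leave the extension to $\beta\ge4\pi$ as an open problem. The continuum equation has been solved for $\beta<2\pi$ \cite{ORSW} and slightly above \cite{Zine}.

The meaning of $4\pi$ is simple. Under the free field, the force $\na V$ has a covariance of order $|u-u'|^{-2\alpha}$, which is locally integrable only if $\alpha<1$. For $\beta\ge4\pi$ the variance of $h\cdot\na V$ thus diverges as $\eps\to0$, even for smooth $h$. Our main result crosses this threshold.

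\begin{thm}\label{main}
Let $4\pi\le\beta<16\pi/3$ and $\eta=\frac43-\alpha$. There exists $c>0$, depending only on $\beta$, such that for all $z,\gamma,\eps,L$, all $F\in\mathbb L^2(\mu)$ and all $t\ge0$,
\[
\Var_\mu(P_tF)\le e^{\pi-2\kappa t}\,\Var_\mu(F),\qquad\text{where}\quad
\kappa=\frac{c\,\min(\gamma,1/\gamma)}{(1+|z|)^{4/\eta}\,(1+C_P)}\,.
\]
\end{thm}

Together with the result of \cite{BB} recalled above, this yields

\begin{cor}\label{cor}
Let $4\pi\le\beta<16\pi/3$ and $\gamma>0$. For all $z$ and $L$, the rate $\kappa$ is bounded from below uniformly in $\eps$. If $|z|\le z_0(\beta)$, it is bounded from below uniformly in $\eps$ and $L$.
\end{cor}

Some dependence on $C_P$ is necessary. Indeed $\|P_tf-f\|_2\le t\|\na f\|_2$ when $f$ depends only on $\ph$, so that a decay as in Theorem \ref{main}, used at $t=3/\kappa$, forces $C_P\le16/\kappa^2$.

For $\beta<6\pi$ the overdamped dynamics is hypercontractive uniformly in $\eps$, and for convex potentials this property passes to the kinetic dynamics \cite{LL2}. Our second result shows that here it does not.

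\begin{thm}\label{nohyp}
Let $\beta>4\pi$, $z\neq0$, $\gamma>0$ and $q>2$. There exist $c,C,\eps_0>0$ such that, for all $\eps\le\eps_0$, all $L$ and all $t\ge0$,
\[
\ln\|P_t\|_{\mathbb L^2(\mu)\to\mathbb L^q(\mu)}\ \ge\ L^2\eps^{-2\alpha}\left(c-C\,t\,\eps^{\alpha-1}\ln(1/\eps)\right).
\]
\end{thm}

Our weighted cross terms resemble those in the multipliers method of Cattiaux, Guillin, Monmarch\'e and Zhang \cite{CGMZ}, which extends an $\mathbb L^2$ argument of Villani \cite{Villani}. One multiplies the position-velocity cross term by a weight which is small where the Hessian is large and which is not affected by the Hamiltonian flow. The loss of coercivity is then paid for by a weighted functional inequality. In \cite{CGMZ} the weight is a negative power of the energy. Here the Hessian is large at small length scales $\ell$, and the weight is $\ell^2e^{-\ell^2A}$, which commutes with the free wave flow.

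A decomposition of the phase space into scales, with one cross term for each scale, already appears in \cite{LL}. So does the error that it produces, the force defect, which is the action of the small scales on the large ones. The new point is the estimate of this defect (Proposition \ref{defect}). At a fixed time the scale $\ell$ contributes $\ell^{1-\alpha}$, and the sum over scales diverges. We replace each contribution by its average over a time much longer than $\ell$. This costs a corrector, which feels in turn the force of the smaller scales, and we close the estimate by induction. That integration in time improves the force up to $\beta=6\pi$ under the free field is known from \cite{Zine}. We obtain such a gain under the interacting measure by integrating only the momenta, which remain exactly Gaussian. The use of corrected test functions is in the spirit of \cite{GP}.

We do not reach the range $16\pi/3\le\beta<6\pi$, and we do not decide whether the entropy decays uniformly for all initial laws of finite entropy (see Remark \ref{entropy}).
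\medskip

Section 2 derives Theorem \ref{main} from two propositions. The first one gathers the weighted inequalities and is proved in Section 3. The second one is the estimate of the defect and is proved in Section 4. Section 5 contains the proof of Theorem \ref{nohyp} and some comments.

\section{Proof of Theorem \ref{main}.}

In Sections 2 to 4 we have $1\le\alpha<4/3$, and $\lesssim$ hides a constant which depends only on $\beta$. Functions may be complex, vector or tensor valued. We denote by $|\cdot|$ the Hilbert-Schmidt norm, and by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the product of $\mathbb L^2$. The product $h\cdot h'$ is extended bilinearly.

All functions are smooth, with derivatives of polynomial growth. For fixed $(\eps,L)$, $V$ and its derivatives are bounded. Hence this class is stable under the conditional expectations below, and it justifies all integrations by parts. It is also stable under $P_t$, so that it is a core for $\cL$.

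We use Wei's form of the Gearhart-Pr\"uss theorem \cite[Theorem 1.3]{Wei}: if $\cL$ generates a contraction semi-group on a Hilbert space and $\|(\cL+i\lambda)F\|\ge\kappa\|F\|$ for all $\lambda\in\R$ and all $F$ in its domain, then $\|e^{t\cL}\|\le e^{\pi/2-\kappa t}$. We therefore fix $\lambda\in\R$ and $F$ with $\int F\dd\mu=0$, and set
\begin{equation}\label{res}
g=(\cL+i\lambda)F,\qquad \cD=(1+\gamma)\|\na_pF\|+\|g\|.\qquad\text{Note that}\quad\gamma\|\na_pF\|^2\le\|F\|\,\|g\|.
\end{equation}
We have to bound $\|F\|$ in terms of $\cD$.

\subsection{Decomposition into scales.}
Let $\ell_n=2^{-n}$. A small constant $c_0\in(0,1)$, depending only on $\beta$, will be fixed along the proof; the hidden constants do not depend on it. Let $n_0\ge1$ be the smallest integer, and $N\ge n_0+2$ any integer, such that
\begin{equation}\label{n0}
(1+|z|)\,\ell_{n_0}^{\eta/2}\le c_0,\qquad |z|\,\eps^{-\alpha}\ell_N\le c_0 .
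\end{equation}
In particular
\begin{equation}\label{small}
|z|\,\ell_n^{-\alpha}\le c_0\,\ell_n^{-4/3}\qquad\text{for }n\ge n_0 .
\end{equation}
Set $\omega=A^{1/2}$, $\Theta_0=0$, $\Theta_n=e^{-\ell_n^2A}$ for $1\le n<N$, $\Theta_N=1$, and $\theta_n=\Theta_n-\Theta_{n-1}$. For $x=(x_1,\dots,x_N)\in\cH^N$ define
\[
J_nx=\sum_{j\le n}\theta_j^{1/2}x_j,\qquad J=J_N,\qquad\text{so that}\quad J_nJ_n^*=\Theta_n .
\]
The operator $A$ acts on $\cH^N$ componentwise. From now on $\E$ refers to the probability measure on $\cH^N\times\cH^N$ with density proportional to
\[
\exp\left(-\tfrac12\,x\cdot Ax-V(Jx)-\tfrac12|y|^2\right).
\]
Since $J^*$ is an isometry which commutes with $A$, the pair $(\ph,p)=(Jx,Jy)$ has law $\mu$, and $x-J^*\ph$ is a Gaussian vector of $\ker J$, independent of $\ph$, with covariance at most $1$. By tensorization,
\begin{equation}\label{poinc}
\Var(h)\le(1+C_P)\,\|\na_xh\|^2\qquad\text{for all }h=h(x).
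\end{equation}
We regard $F$ and $g$ as functions of $(x,y)$. Then $|\na_yF|=|\na_pF|$.

Let $\cF_n=\sigma(x_j,y_j:j\le n)$, $\E_n=\E[\,\cdot\,|\cF_n]$, $\Pi_n=\E_n-\E_{n-1}$ and $\ph_n=J_nx$. The renormalized potential is
\[
V^s(\ph)=-\ln \mathbf E\,e^{-V(\ph+\zeta)},\qquad \zeta\text{ centered Gaussian with covariance }c^s=\int_0^se^{-rA}\dd r .
\]
Write $V_n=V^{\ell_n^2}$ for $n<N$, and $V_N=V$. As $(1-\Theta_n)A^{-1}=c^{\ell_n^2}$, the law of $(x_1,\dots,x_n)$ is proportional to $e^{-U_n}$ with $U_n=\frac12\sum_{j\le n}x_j\cdot Ax_j+V_n(\ph_n)$. We denote by $\na_n^*$ the adjoint of $\na_x$ for this law, and by $\na_y^*$ the Gaussian adjoint of $\na_y$. The renormalized force
\[
G_n=\na V_n(\ph_n)=\E_n\na V(\ph)
\]
is a martingale which does not depend on $y$. Finally we introduce
\[
X_0=y\cdot\na_x-Ax\cdot\na_y,\qquad D=J\na_y,\qquad T_n=i\lambda+X_0-G_n\cdot D .
\]
The operator $T_n$ preserves $\cF_n$-measurable functions. On these it reads
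\begin{equation}\label{skew}
T_n=i\lambda+\na_y^*\na_x-\na_n^*\na_y,
\end{equation}
and it is antisymmetric. The definition of $g$ becomes
\begin{equation}\label{eq}
T_NF=\gamma\na_y^*\na_yF+g .
\end{equation}
Since $T_n=T_N+(G_N-G_n)\cdot D$, we get for every $\psi$
\begin{equation}\label{test}
|\langle F,T_n\psi\rangle|\le\cD\,\big(\|\psi\|+\|\na_y\psi\|\big)+|\cR_n(D\psi)|,\qquad \cR_n(a):=\langle F,(G_N-G_n)\cdot a\rangle .
\end{equation}
The functional $\cR_n$ is the force defect.

\subsection{The two ingredients.}
The first proposition gives a weighted Poincar\'e inequality, with weight $\ell_n^2$ at the scale $n$, and its converse.

\begin{prop}\label{weighted}
Let $h$ be a function of $\ph$, let $w$ be an $\cH$-valued function of $\ph$, and write $h_n=\E_nh$, $w_n=\E_nw$. Then
\begin{align}
\|h_n-h_{n-1}\|&\lesssim\ell_n\|\na_xh_n\|, && n_0<n<N,\label{w1}\\
\ell_n\|\na_xh_n\|+\ell_n^2\|\na_x^2h_n\|&\lesssim\|h_{n+1}-h_n\|, && n_0\le n<N,\label{w2}\\
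\sum_{n_0\le n<N}\ell_n^2\,\|\na_n^*J_n^*w_n\|^2&\lesssim\|w\|^2 .\label{w3}
\end{align}
\end{prop}

The induction behind the second proposition loses one derivative in $y$ at each step. As in the Cauchy-Kovalevskaya theorem, we use analytic norms with decreasing radii $\sigma_n=1+1/n$. With $\widetilde\na=(\na_x,\omega\na_y)$, set
\[
\|a\|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}\|\na_y^ka\|,\qquad
[a]_n=(1+|\lambda|\ell_n)\|a\|_{\sigma_n}+\ell_n\|\widetilde\na a\|_{\sigma_n}.
\]

\begin{prop}\label{defect}
Let $\cN=\|F-\E_{n_0}F\|+\cD$. For $n_0\le n<N$ and every $\cF_n$-measurable $a$ with values in $\mathbb C^\Lambda$ and $[a]_n<\infty$,
\[
|\cR_n(a)|\le\ell_n^{-1/3}\,[a]_n\,\cN .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$, $w$ and $M$ be the averages in $p$ of $F$, $\na_pF$ and $\na_p^2F$. They are functions of $\ph$, and we write $f_n,w_n,M_n$ for their images by $\E_n$. The Gaussian Poincar\'e and Bessel inequalities show that $\|F-f\|$, $\|w\|$ and $\|M\|$ are at most $\cD$. The weighted energy is
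\[
\cE=\sum_{n=n_0}^{N-2}\ell_n^2\,\|\na_xf_n\|^2 .
\]
By \eqref{w1},
\begin{equation}\label{NE}
\cN^2\lesssim\cD^2+\cE+\|f-f_{N-2}\|^2 .
\end{equation}
The last term is at most $\|f(\ph)-f(\ph_{N-2})\|^2$, which goes to $0$ as $N\to\infty$.

Averaging \eqref{eq} in $y$ and applying $\E_n$, we see that $i\lambda f_n-\na_n^*J_n^*w_n$ is a conditional expectation of $g$. Hence \eqref{w3} gives
\begin{equation}\label{lam}
\sum_{n_0\le n<N}\ell_n^2\lambda^2\|f_n\|^2\lesssim\cD^2 .
\end{equation}

For $n_0\le n\le N-2$, the cross term with its multiplier is $\langle F,\psi_n\rangle$, where
\[
\psi_n=y\cdot e_n,\qquad e_n=\ell_n^2\,\na_xf_n .
\]
As in \cite{DMS}, it has degree one in the momentum. We have
\[
T_n\psi_n=i\lambda\,y\cdot e_n+(y\otimes y-\mathrm{Id}):\na_xe_n-\na_n^*e_n .
\]
Take the product with $F$ and integrate by parts, first in $y$ and then in $x$. Since $\langle F,\na_n^*e_n\rangle=\ell_n^2\|\na_xf_n\|^2$, we obtain
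\[
\ell_n^2\|\na_xf_n\|^2\le\ell_n^2\,|\lambda|\,\|f_n\|\,\|\na_n^*J_n^*w_n\|+\ell_n^2\,\|\na_xf_n\|\,\|\na_n^*J_n^*M_n\|+|\langle F,T_n\psi_n\rangle| ,
\]
where $\na_n^*J_n^*$ acts on each column of $M_n$. By \eqref{w3} and \eqref{lam}, the sum over $n$ of the first two terms is $\lesssim\cD^2+\cD\,\cE^{1/2}$.

For the third one we use \eqref{test}. On the one hand $\|\psi_n\|=\|\na_y\psi_n\|=\|e_n\|$ and $\sum_n\|e_n\|\lesssim\cE^{1/2}$. On the other hand $D\psi_n=J_ne_n$ does not depend on $y$, so that by \eqref{w2}
\[
[D\psi_n]_n\lesssim\ell_n(1+|\lambda|\ell_n)\,\|f_{n+1}-f_n\|\lesssim\ell_n\,\cN .
\]
Here we used $\|f_{n+1}-f_n\|\le\min(\cN,\|f_{n+1}\|)$ and \eqref{lam}. Proposition \ref{defect} then yields $\sum_n|\cR_n(D\psi_n)|\lesssim\ell_{n_0}^{2/3}\cN^2\le c_0\,\cN^2$. Altogether
\[
\cE\lesssim\cD^2+\cD\,\cE^{1/2}+c_0\,\cN^2 .
\]
For $c_0$ small, this and \eqref{NE} imply $\cE+\cN^2\lesssim\cD^2+\|f-f_{N-2}\|^2$.

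Now $\|F\|\le\cN+\|f_{n_0}\|$, and $\|f_{n_0}\|^2\le(1+C_P)\ell_{n_0}^{-2}\cE$ by \eqref{poinc}. Letting $N\to\infty$, we get
\[
\|F\|^2\lesssim B\,\cD^2,\qquad B=(1+C_P)(1+|z|)^{4/\eta}.
\]
By \eqref{res}, $\|F\|^2\lesssim B(\gamma+1/\gamma)\|F\|\,\|g\|+B\|g\|^2$, and therefore $\|F\|\lesssim B(\gamma+1/\gamma)\|g\|$. Wei's theorem, applied on the centered functions of $\mathbb L^2(\mu)$, concludes.
\end{proof}

\section{Weighted functional inequalities.}

We denote by $|h|_q$ the norm of $\mathbb L^q(\Lambda)$ and by $\partial$ the lattice gradient, and we set $|h|_{q,\rho}=|h|_q+\rho|\partial h|_q$. We use the following standard properties of the lattice heat kernel (see for instance \cite{BB}), valid uniformly in $\eps$, $L$, $0<s\le1$ and $1\le q\le\infty$. The kernel of $e^{-sA}$ is non-negative, $|e^{-sA}h|_{q,\sqrt s}\lesssim|h|_q$, $\int c^s(u)\dd u\le s$, and
\[
c^s(0)=\frac1{2\pi}\ln_+\frac{\sqrt s}\eps+O(1),\qquad c^s(u)\le\frac1{2\pi}\ln_+\frac{\sqrt s}{|u|}+O(1)\quad(u\ne0).
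\]
In particular, the running coupling $z(s)=2z\eps^{-\alpha}e^{-\beta c^s(0)/2}$ satisfies $|z(s)|\lesssim|z|s^{-\alpha/2}$.

We first describe the renormalized potential. Bounds of this kind are obtained in \cite{BB} from the expansion of \cite{BK}. We need to isolate the first order term, and we give a short proof by truncating the expansion, as is done in \cite{GM}.

\begin{lem}\label{pol}
Write $V^s(\ph)=z(s)\int\cos(b\ph)\dd u+W^s(\ph)$ and $\ell=\sqrt s\le1$. If $|z|\ell^{2-\alpha}$ is smaller than a constant depending only on $\beta$, then for all $\ph$ and all $0<\rho\le\ell$,
\[
|h'\cdot\na^2W^s\,h|\lesssim z^2\ell^{2-2\alpha}\,|h|_{2,\ell}\,|h'|_2,\qquad
|h\cdot\na W^s|\lesssim z^2\rho^{2-2\alpha}\ln(2/\rho)\,|h|_{1,\rho}.
\]
\end{lem}

\begin{proof}
We may assume $z\ne0$, and we drop the index $s$. With $Q=e^{-sA/2}$, the Polchinski equation reads $\partial_sV=\frac12\mathrm{tr}(Q^2\na^2V)-\frac12|Q\na V|^2$. Write $V=V^{(1)}+V^{(2)}+R$, where $V^{(1)}=z(s)\int\cos(b\ph)\dd u$ and
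\[
V^{(2)}=-\frac{z(s)^2}4\sum_\pm\iint\big(e^{\pm\beta c^s(u-u')}-1\big)\cos\big(b\ph(u)\mp b\ph(u')\big)\dd u\dd u'
\]
are the terms of order one and two in $z$. Then $R=0$ at $s=0$, and
\[
\partial_sR=\tfrac12\mathrm{tr}(Q^2\na^2R)-\tfrac12|Q\na V|^2+\tfrac12|Q\na V^{(1)}|^2 .
\]
Since $1\le\alpha<3/2$, the heat kernel bounds give
\[
z(s)^2\int\Big[\big(e^{\beta c^s(u)}-1\big)\min\big(1,|u|/\rho\big)+\big(1-e^{-\beta c^s(u)}\big)\Big]\dd u\lesssim z^2\rho^{2-2\alpha}\ln(2\ell/\rho).
\]
A derivative of $\cos(b\ph(u)-b\ph(u'))$ in the direction $h$ contains the factor $h(u)-h(u')$, and $|h(\cdot+u)-h|_q\lesssim\min(1,|u|/\rho)|h|_{q,\rho}$. Hence, for $1\le k\le3$ and $\sum_i1/q_i=1$,
\begin{equation}\label{V12}
\begin{split}
|\na^kV^{(1)}[h_1,\dots,h_k]|&\lesssim|z|\ell^{-\alpha}\textstyle\prod_i|h_i|_{q_i},\\
|\na^kV^{(2)}[h_1,\dots,h_k]|&\lesssim z^2\rho^{2-2\alpha}\ln(2\ell/\rho)\,|h_1|_{q_1,\rho}\textstyle\prod_{i\ge2}|h_i|_{q_i}.
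\end{split}
\end{equation}
It thus suffices to show that $r(s)=\sup_\ph(|\na R|_\infty+\|\na^2R\|_{\rm op})$ is at most $z^2s^{1-\alpha}$. This holds for small $s$. As long as it holds, \eqref{V12} with $\rho=\ell$ gives
\[
|Q\na W|_\infty+\|Q\na^2W\|_{\rm op}\lesssim z^2\ell^{2-2\alpha},\qquad|Q\na V|_\infty+\|Q\na^2V\|_{\rm op}\lesssim|z|\ell^{-\alpha}.
\]
Let $\mathcal G=\frac12\mathrm{tr}(Q^2\na^2)-Q^2\na V\cdot\na$ and $\na_h=h\cdot\na$. For $k=1,2$,
\[
(\partial_s-\mathcal G)\na_h^kR=-Q\na W\cdot Q\na\na_h^kV^{(1)}-Q\na V\cdot Q\na\na_h^kV^{(2)}-\mathbf 1_{k=2}\big(|Q\na\na_hV|^2-|Q\na\na_hV^{(1)}|^2\big).
\]
By the previous bounds and \eqref{V12} with $q_1=\infty$, the right hand side is $\lesssim|z|^3s^{1-3\alpha/2}|h|_k^k$ in absolute value. This is integrable at $s=0$ because $\alpha<4/3$. All these functions are periodic in $\ph$, so the maximum principle gives $r(s)\lesssim|z|^3s^{2-3\alpha/2}=|z|\ell^{2-\alpha}\,z^2s^{1-\alpha}$. We conclude by continuity.
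\end{proof}

By \eqref{small} the lemma applies to $V_n$ for $n_0\le n<N$. For $n_0<m\le N$, set
\[
C_m=\theta_mA^{-1},\qquad\na_{(m)}=(\omega^{-1}\na_{x_m},\na_{y_m}),\qquad\dot G_m=G_m-G_{m-1}.
\]
The operator $C_m$ is the integral of $e^{-sA}$ over $[\ell_m^2,\ell_{m-1}^2]$, or over $[0,\ell_{N-1}^2]$ if $m=N$. Therefore
\begin{equation}\label{Cm}
\tfrac34\,\ell_{m-1}^2\Theta_{m-1}\le C_m\le4\,\ell_m^2\Theta_m .
\end{equation}
Thus $|C_m^{1/2}h|_{2,\ell_m}\lesssim\ell_m|h|$ for $m<N$. Lemma \ref{pol}, \eqref{n0} and \eqref{small} then give
\begin{equation}\label{hess}
\|C_m^{1/2}\na^2V_m\|_{\rm op}\lesssim c_0\,\ell_m^{-1/3}\quad(m<N),\qquad\|C_N^{1/2}\na^2V_N\|_{\rm op}\lesssim c_0 .
\end{equation}

\begin{lem}\label{cond}
Let $n_0<m\le N$. If $h$ is $\cF_m$-measurable and $a$ is $\cF_{m-1}$-measurable, then
\begin{align}
\E_{m-1}|\Pi_mh|^2&\le2\,\E_{m-1}|\na_{(m)}h|^2,\label{cp}\\
\E_{m-1}|\dot G_m\cdot a|^2&\lesssim\ell_m^{-2/3}|a|^2,\qquad\text{and}\quad\|\dot G_N\cdot a\|\lesssim c_0\|a\|\ \text{ if }m=N.\label{dG}
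\end{align}
Let $n_0\le n<N$. If $e$ and $a$ are $\cF_n$-measurable, $e$ being a vector field on $\cH^n$, then
\begin{equation}\label{boch}
\|\na_n^*e\|^2\lesssim\|\na_xe\|^2+\|\omega e\|^2+\ell_n^{-4/3}\|e\|^2,\qquad\|T_na\|\lesssim\ell_n^{-1}[a]_n .
\end{equation}
\end{lem}

\begin{proof}
Given $\cF_{m-1}$, the law of $(\xi,y_m)$, with $\xi=\omega x_m$, is the standard Gaussian measure perturbed by the potential $V_m(\ph_{m-1}+C_m^{1/2}\xi)$. By \eqref{hess} the Hessian of this potential has norm at most $1/2$ when $c_0$ is small. The Brascamp-Lieb inequality gives \eqref{cp}. Applying it to $h=G_m\cdot a$ gives \eqref{dG}.

Bochner's formula yields $\|\na_n^*e\|^2\le\|\na_xe\|^2+\langle e,\na^2U_n\,e\rangle$. Here $\na^2U_n=A+J_n^*\na^2V_nJ_n$, and the last operator has norm $\lesssim\ell_n^{-4/3}$ by Lemma \ref{pol}, since $|J_ne|_{2,\ell_n}\lesssim|e|$. This is the first bound in \eqref{boch}. Similarly $\|\na_y^*e\|^2\le\|\na_ye\|^2+\|e\|^2$, and the second bound follows from \eqref{skew}.
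\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
The function $h_n$ depends only on $\ph_n$. If $\na h_n$ is its gradient in this variable, then $|\na_xh_n|=|\Theta_n^{1/2}\na h_n|$ and $|\na_{(n)}h_n|=|C_n^{1/2}\na h_n|$. So \eqref{w1} follows from \eqref{cp} and \eqref{Cm}.

Let $C=C_{n+1}$ and $\bar\xi=\Pi_{n+1}(\omega x_{n+1})$. Given $\cF_n$, the density of $\ph_{n+1}$ is proportional to $\exp(-\frac12|C^{-1/2}(\ph_{n+1}-\ph_n)|^2-V_{n+1}(\ph_{n+1}))$. Differentiating in $\ph_n$ we find
\[
C^{1/2}\na h_n=\E_n\big[(h_{n+1}-h_n)\,\bar\xi\,\big],\qquad C^{1/2}\na^2h_n\,C^{1/2}=\E_n\big[(h_{n+1}-h_n)\,\bar\xi\otimes\bar\xi\,\big].
\]
By \eqref{cp}, for a vector $e$ and a matrix $B$, the conditional variances of $e\cdot\bar\xi$ and $\bar\xi\cdot B\bar\xi$ are at most $2|e|^2$ and $16|B|^2$. Duality and the lower bound in \eqref{Cm} give \eqref{w2}.

Finally, \eqref{boch}, \eqref{w2} and Jensen's inequality give
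\[
\ell_n^2\|\na_n^*J_n^*w_n\|^2\lesssim\|w_{n+1}-w_n\|^2+\langle w,\ell_n^2A\Theta_nw\rangle+\ell_n^{2/3}\|w\|^2 .
\]
Since $\sum_n\ell_n^2Ae^{-\ell_n^2A}\lesssim1$, we obtain \eqref{w3}.
\end{proof}

\section{Time averaging of the force.}

We turn to Proposition \ref{defect}. Fix $n_0\le n<m<N$ and set
\[
\ell=\ell_m,\qquad\tau=\ell_n^{2/3}\ell^{1/3},\qquad\chi=|z|\,\ell^{3/2-\alpha}\tau^{1/2}.
\]
The time $\tau$ is the length of the averaging window, and $\chi$ will be the size of the corrector. They satisfy
\begin{equation}\label{tau}
\ell\le\tau\le\min(\ell_n,\ell^{1/3}),\qquad\chi\le\chi\,\ell^{-1/3}\le\chi/\tau=|z|\,\ell^{\eta}\,\ell_n^{-1/3}.
\end{equation}
We write $X\lessapprox Y$ if $X\le C(\beta,\delta)\,\ell^{-\delta}\,Y$ for every $\delta>0$. For instance $m^2\lessapprox1$ and $e^{C\sqrt m}\lessapprox1$.

\subsection{Estimates on the wave flow.}
The symbol of $A$ is $\omega(k)^2=1+4\eps^{-2}\sum_i\sin^2(\eps k_i/2)$, which is comparable to $1+|k|^2$ for $k\in\frac{2\pi}L\mathbb Z^2\cap(-\frac\pi\eps,\frac\pi\eps]^2$. Hence
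\begin{equation}\label{sums}
L^{-2}\sum_ke^{-\ell^2\omega^2}\lesssim\ell^{-2},\qquad L^{-2}\sum_k\omega^{-2}e^{-\ell^2\omega^2}\lesssim m .
\end{equation}
Let $\delta_u=\eps^{-2}\mathbf 1_{\{u\}}$ and $B_t=\Theta_m\,\omega^{-1}\sin(t\omega)$. We denote by $C_j(t,u-u')$ the kernel of $C_j\cos(t\omega)$.

\begin{lem}\label{wave}
\begin{enumerate}
\item For $0\le t\le\tau$, we have $|B_t\delta_u|_2\lessapprox1$ and $|B_t\delta_u|_{1,\ell}\lessapprox\tau$.
\item Let $n\le n'\le m$ and $K=\sum_{n'<j\le m}C_j(\cdot,\cdot)$. For every $\delta>0$ there is a constant $C(\delta)$ such that $|K(t,u)|\le C(\delta)+\delta m$ for all $u$ and all $\ell_{n'+1}\le|t|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first bound follows from \eqref{sums}. For the second one we factor out $e^{-\ell^2A/2}$. It then suffices to bound the $\mathbb L^1$ norm of the kernel with symbol $\mathfrak s=e^{-\ell^2\omega^2/2}\,\omega^{-1}\sin(t\omega)$, and by periodization we may work on $\eps\mathbb Z^2$. The $j$-th derivative of $r\mapsto\sin\sqrt r/\sqrt r$ is $O((1+r)^{-(j+1)/2})$, while $|\na_k\omega^2|\lesssim\omega$ and $|\na_k^2\omega^2|\lesssim1$. As $t,\ell\le\tau$, this gives $|\na_k^j\mathfrak s|\lesssim\tau^j\omega^{-1}e^{-\ell^2\omega^2/4}$ for $j\le2$. By Plancherel's formula, the kernel multiplied by $1+|u|^2/\tau^2$ has $\mathbb L^2$ norm $\lesssim\sqrt m$. By the Cauchy-Schwarz inequality the sites $u\ne0$ contribute $\lesssim\tau\sqrt m$ to its $\mathbb L^1$ norm. The origin contributes at most $\sup|\mathfrak s|\le\tau$.

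(2) We have $|C_j(t,u)|\le C_j(0,0)\lesssim\min(1,\ell_j^2/\eps^2)$. It is thus enough to show that $C_j(t,u)\to0$ along any sequence of parameters $(\eps,L,j,t,u)$ with $\eps\le\ell_j$, $|t|\le1$ and $r:=|t|/\ell_j\to\infty$. Then $\ell_j\le1/r\to0$, and we may assume that $h=\eps/\ell_j$ converges in $[0,1]$. With $\xi=\ell_jk$ and $\Omega(\xi)=\ell_j\omega(k)$,
\[
C_j(t,u)=\frac{\ell_j^2}{L^2}\sum_\xi\Big(\int_1^4e^{-s\Omega^2}\dd s\Big)\cos(r\Omega)\,e^{i\xi\cdot u/\ell_j},\qquad\Omega^2=\ell_j^2+\frac4{h^2}\sum_i\sin^2\frac{h\xi_i}2 .
\]
The sum runs over a grid in $(-\pi/h,\pi/h]^2$ with mesh $d=2\pi\ell_j/L\le2\pi/r$, and $\Omega\ge2|\xi|/\pi$ there. On the limiting open square (the plane if $h\to0$) minus the origin, $\Omega$ converges locally in $C^2$ to an analytic function. The second derivative in $\xi_1$ of this limit is not identically zero, so it vanishes only on a null set. Up to an arbitrarily small error, we may therefore replace the weight $\int_1^4e^{-s\Omega^2}\dd s$ by a fixed step function, carried by finitely many squares on which $|\partial_{\xi_1}^2\Omega|$ eventually stays between two positive constants.

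Van der Corput's inequality \cite[Theorem 2.2]{GK} states that $|\sum_{l\in I}e^{i\phi(l)}|\le C(|I|\lambda_2^{1/2}+\lambda_2^{-1/2})$ if $|\phi''|$ is comparable to $\lambda_2$ on the interval $I$. We apply it to the sum in $\xi_1$, with $\lambda_2=rd^2$ and $|I|=O(1/d)$. Each square contributes $O(r^{1/2}d+r^{-1/2})=O(r^{-1/2})$, which proves the claim.
\end{proof}

Let us now evolve the field at scale $m$ by the free wave flow. With $z_j=z(\ell_j^2)$, set
\[
\Phi_t=\cos(t\omega)J_mx+\omega^{-1}\sin(t\omega)J_my,\qquad\Xi_t(u)=z_m\,e^{ib\Phi_t(u)} .
\]
The gradients of $\Phi_t(u)$ are deterministic. By \eqref{sums}, for $h\in\cH$,
\begin{equation}\label{Phi}
X_0\Phi_t=\partial_t\Phi_t,\qquad(h\cdot D)\Phi_t=B_th,\qquad|\na_y\Phi_t(u)|\lesssim\sqrt m,\qquad|\widetilde\na\Phi_t(u)|\lesssim\ell^{-1}.
\end{equation}
For a random amplitude $a_t(u)$, possibly tensor valued, write $\|a_t\|^2=\E\int|a_t(u)|^2\dd u$ and
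\[
S[a]=\int_0^\tau\!\!\int a_t(u)\,\Xi_t(u)\dd u\dd t,\qquad
S'[a]=\int_0^\tau\!\!\int a_t(u)\otimes(1+\ell\omega)\na_{(m)}\Xi_t(u)\dd u\dd t ,
\]
where $1+\ell\omega$ acts on the index of the gradient. If $a$ does not depend on $(x_m,y_m)$, then $|\na_{(m)}S[a]|\le|S'[a]|$. The next lemma gains a factor $(\ell/\tau)^{1/2}$ over the estimate at fixed time. It allows any dependence of the amplitude on the positions.

\begin{lem}\label{key}
If $a_t$ depends only on $x$ and $y_1,\dots,y_n$, then $\|S'[a]\|\lessapprox\chi\,\sup_t\|a_t\|$.
\end{lem}

\begin{proof}
Let $\widetilde C(t,\cdot)$ be the kernel of $(1+\ell\omega)^2C_m\cos(t\omega)$. Its symbol is $\lesssim\ell^2e^{-\ell^2\omega^2/2}$ in absolute value. Since $\na_{(m)}\Phi_t(u)=C_m^{1/2}(\cos(t\omega)\delta_u,\sin(t\omega)\delta_u)$, we have $\|S'[a]\|^2=\beta\int_0^\tau\!\int_0^\tau I(t,t')\dd t\dd t'$ with
\[
I(t,t')=z_m^2\,\E\iint a_t(u)\cdot\overline{a_{t'}(u')}\;\widetilde C(t-t',u-u')\,e^{ib(\Phi_t(u)-\Phi_{t'}(u'))}\dd u\dd u' .
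\]
Fix $t,t'$ and let $\rho=\min(t,t',|t-t'|)\le\ell_n$. Let $n'$ be the largest integer of $[n,m]$ such that $\ell_{n'}\ge\rho$, and let $K$ be as in Lemma \ref{wave}. We split
\[
\Phi_t=\Phi'_t+\zeta_t,\qquad\zeta_t=\sum_{n'<j\le m}\theta_j^{1/2}\omega^{-1}\sin(t\omega)\,y_j .
\]
The field $\zeta$ is Gaussian and independent of $(a,\Phi')$. We compute
\[
\E\,e^{ib(\zeta_t(u)-\zeta_{t'}(u'))}=e^{-\frac\beta2K(0,0)}\,e^{\frac\beta4(K(2t,0)+K(2t',0))}\,e^{\beta\Gamma(u-u')},\qquad\Gamma=\tfrac12\big(K(t-t',\cdot)-K(t+t',\cdot)\big).
\]
The times $2t$, $2t'$, $t+t'$ and $|t-t'|$ belong to $[\rho,1]$, and either $\ell_{n'+1}<\rho$ or $K=0$. By Lemma \ref{wave}, the second factor and $e^{\beta|\Gamma|_\infty}$ are $\lessapprox1$. The gain comes from the first factor:
\[
z_m^2\,e^{-\frac\beta2K(0,0)}=z_m\,z_{n'}\lesssim z^2\,\ell^{-\alpha}\max(\ell,\rho)^{-\alpha}.
\]

It remains to bound the convolution by $\widetilde C(t-t',\cdot)\,e^{\beta\Gamma}$ on $\mathbb L^2(\Lambda)$. Write $e^{\beta\Gamma}=1+h$. The symbol of $\Gamma$ is at most $\omega^{-2}e^{-\ell^2\omega^2}$ in absolute value, so $|\omega\Gamma|_2^2\lesssim m$. As $|\omega h|_2^2=|h|_2^2+|\partial h|_2^2$, we get $|\omega h|_2\le\beta e^{\beta|\Gamma|_\infty}|\omega\Gamma|_2\lessapprox1$. By the Cauchy-Schwarz inequality, the symbol of $\widetilde C(t-t',\cdot)\,h$ at $k$ is bounded by a constant times
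\[
\ell^2\,|\omega h|_2\Big(L^{-2}\sum_{k'}\frac{e^{-\ell^2\omega(k-k')^2}}{\omega(k')^2}\Big)^{1/2}\lessapprox\ell^2 ,
\]
as one sees from \eqref{sums} by splitting the sum at $\omega(k')=1/\ell$. The convolution has thus norm $\lessapprox\ell^2$. Since $|e^{ib\Phi'}|=1$, we have shown that
\[
|I(t,t')|\lessapprox z^2\,\ell^{2-\alpha}\max(\ell,\rho)^{-\alpha}\,\|a_t\|\,\|a_{t'}\| .
\]
The set $\{\rho\le r\}\subset[0,\tau]^2$ has area at most $4\tau r$. As $\alpha\ge1$, it follows that $\iint\max(\ell,\rho)^{-\alpha}\dd t\dd t'\lessapprox\tau\ell^{1-\alpha}$, which ends the proof.
\end{proof}

\subsection{The corrector.}
Let $a$ be as in Proposition \ref{defect}. With $v(t)=1-t/\tau$, define
\[
\psi^\circ=S[va],\qquad\psi=\Pi_m\psi^\circ .
\]

\begin{lem}\label{corr}
We have $\|\psi\|+\|\na_y\psi\|+[D\psi]_m\lessapprox\chi\,[a]_n$.
\end{lem}

\begin{proof}
Let $\sigma=\sigma_n\in[1,2]$ and let $h$ be $\cF_m$-measurable. Derivatives in $y_j$, $j<m$, commute with $\Pi_m$, and derivatives in $y_m$ annihilate $\E_{m-1}h$. By \eqref{cp},
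\[
\|\na_y^k\Pi_mh\|\le\sqrt2\,\|\na_y^k\na_{(m)}h\|+\sqrt k\,\|\na_y^{k-1}\na_{(m)}h\|,\qquad\text{so that}\quad\|\Pi_mh\|_\sigma\lesssim\|\na_{(m)}h\|_\sigma .
\]
Next let $a'$ be $\cF_n$-measurable, and let $e_t(u)$ be a deterministic tensor with $|e_t(u)|\le1$. By Leibniz' rule, $\na_y^kS'[a'\otimes e]$ is a sum over $j\le k$ of $\binom kj$ terms, each equal, up to the order of the indices, to
\[
S'\big[\na_y^ja'\otimes e\otimes(ib\na_y\Phi)^{\otimes(k-j)}\big].
\]
Lemma \ref{key} and \eqref{Phi} bound each of them. Summing over $k$ produces a factor $e^{C\sqrt m}\lessapprox1$, whence
\begin{equation}\label{Ssig}
\|\Pi_mS[a'\otimes e]\|_\sigma\lesssim\|S'[a'\otimes e]\|_\sigma\lessapprox\chi\,\|a'\|_\sigma .
\end{equation}
In particular $\|\psi\|_\sigma\lessapprox\chi\|a\|_\sigma$.

The $m$-th component of $\ell\widetilde\na\psi$ is $\ell\omega\na_{(m)}\psi^\circ$, whose norm $\|\cdot\|_\sigma$ is at most $\|S'[va]\|_\sigma$. For the components of index less than $m$, differentiating the conditional density gives
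\[
\widetilde\na\psi=\Pi_mS\big[v\,\widetilde\na a+ib\,v\,a\otimes\widetilde\na\Phi\big]+\big(J_{m-1}^*\E_{m-1}[\psi\,\dot G_m],\,0\big).
\]
By \eqref{Ssig} and \eqref{Phi}, the first term has norm $\|\cdot\|_\sigma\lessapprox\chi(\|\widetilde\na a\|_\sigma+\ell^{-1}\|a\|_\sigma)$. By \eqref{dG} and duality, the second one has norm $\|\cdot\|_\sigma\lesssim\ell^{-1/3}\|\psi\|_\sigma$, because $\dot G_m$ does not depend on $y$. Since $\ell\le\ell_n$, we obtain
\[
(1+|\lambda|\ell)\|\psi\|_\sigma+\ell\,\|\widetilde\na\psi\|_\sigma\lessapprox\chi\,[a]_n .
\]
Finally $\sigma\mapsto\|h\|_\sigma$ is convex with derivative $\|\na_yh\|_\sigma$, and $\sigma_n-\sigma_m\ge m^{-2}$. Hence $\|Dh\|_{\sigma_m}\le m^2\|h\|_{\sigma_n}$, which we apply to $h=\psi$ and $h=\widetilde\na\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defect}]
We argue by decreasing induction on $n$. We have $\cR_n(a)=\sum_{n<m\le N}\langle F,\dot G_m\cdot a\rangle$, and the term $m=N$ is $\lesssim c_0[a]_n\cN$ by \eqref{dG}. Assuming the proposition at a level $m\in(n,N)$, we shall show that
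\begin{equation}\label{goal}
|\langle F,\dot G_m\cdot a\rangle|\lessapprox(\chi/\tau)\,[a]_n\,\cN .
\end{equation}
This is enough. Indeed \eqref{goal} with $\delta=\eta/2$, together with \eqref{tau} and \eqref{n0}, gives
\[
|\cR_n(a)|\lesssim\Big(c_0+\sum_{m>n_0}|z|\ell_m^{\eta/2}\Big)\ell_n^{-1/3}[a]_n\,\cN\lesssim c_0\,\ell_n^{-1/3}[a]_n\,\cN ,
\]
and the induction closes for $c_0$ small.

We have $\dot G_m\cdot a=\Pi_m(G_m\cdot a)$ and $\|\Pi_mF\|\le\cN$. By \eqref{cp} and Lemma \ref{pol}, the part of $\dot G_m\cdot a$ which comes from $W^{\ell^2}$ has norm $\lesssim z^2\ell^{3-2\alpha}\|a\|\le(\chi/\tau)\|a\|$. The rest of $G_m$ is $-bz_m\sin(b\ph_m)$, a combination of $\Xi_0$ and of its conjugate. The two are treated in the same way, so we only consider $\langle F,\Pi_m(a\cdot\Xi_0)\rangle$.

By \eqref{Phi} and an integration by parts in $t$,
\[
T_{m-1}\psi^\circ=-a\cdot\Xi_0+S[\tilde a],\qquad\tilde a_t=\frac a\tau+v(t)\big(T_{m-1}a-ib\,a\,B_tG_{m-1}\big),
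\]
where $a\,B_tG_{m-1}$ is a pointwise product on $\Lambda$. Since $T_{m-1}$ preserves $\cF_{m-1}$-measurability, $\Pi_mT_{m-1}\psi^\circ=\Pi_mT_{m-1}\psi$. Moreover $T_{m-1}=T_m+\dot G_m\cdot D$. Therefore
\begin{equation}\label{four}
\langle F,\Pi_m(a\cdot\Xi_0)\rangle=\langle F,\Pi_mS[\tilde a]\rangle-\langle F,\Pi_m(\dot G_m\cdot D\psi)\rangle+\langle\E_{m-1}F,T_m\psi\rangle-\langle F,T_m\psi\rangle .
\end{equation}
We bound the four terms in turn, using \eqref{tau}.
\smallskip

\emph{First term.} The amplitude $\tilde a$ depends only on $x_1,\dots,x_{m-1}$ and $y_1,\dots,y_n$. By \eqref{cp} and Lemma \ref{key}, it suffices to check that $\|\tilde a_t\|\lessapprox[a]_n/\tau$. We have $T_{m-1}a=T_na-((G_{m-1}-G_n)\cdot D)a$. Its norm is $\lesssim(\ell_n^{-1}+\ell^{-1/3})[a]_n\lesssim[a]_n/\tau$ by \eqref{boch} and \eqref{dG}. Lemma \ref{pol}, with $s=\ell_n^2$ and $\rho=\ell_m$, and Lemma \ref{wave} give the pointwise bound
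\[
|B_tG_n(u)|=|G_n\cdot B_t\delta_u|\lessapprox\big(|z|\ell_n^{-\alpha}+z^2\ell^{2-2\alpha}\big)\tau\le\big(\ell_n^{-4/3}+\ell^{-2/3}\big)\tau\le2/\tau .
\]
By \eqref{dG} and Lemma \ref{wave}, $\E_n|(G_{m-1}-G_n)\cdot B_t\delta_u|^2\lessapprox\ell^{-2/3}\le\tau^{-2}$. As $a$ is $\cF_n$-measurable, we get $\|a\,B_tG_{m-1}\|\lessapprox\|a\|/\tau$.
\smallskip

\emph{Second term.} By \eqref{cp} we have to bound $\|\na_{(m)}(\dot G_m\cdot D\psi)\|$. When the derivative falls on $\dot G_m$, \eqref{hess} and Lemma \ref{corr} give $\ell^{-1/3}\|D\psi\|\lessapprox\ell^{-1/3}\chi[a]_n$. When it falls on $D\psi$, we may replace $\psi$ by $\psi^\circ$, and the result is pointwise bounded by $|S'[\hat a]|$, where
\[
\hat a_t=v(t)\big((\dot G_m\cdot D)a+ib\,a\,B_t\dot G_m\big).
\]
This amplitude depends only on $x$ and $y_1,\dots,y_n$, and $\|\hat a_t\|\lessapprox\ell^{-1/3}[a]_n$ by \eqref{dG} and Lemma \ref{wave}. Lemma \ref{key} gives again $\ell^{-1/3}\chi[a]_n$.
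\smallskip

\emph{Third term.} The operator $T_m$ is antisymmetric, and $\psi$ is orthogonal to the $\cF_{m-1}$-measurable function $T_{m-1}\E_{m-1}F$. This term is thus equal to $\langle\dot G_m\cdot D\E_{m-1}F,\psi\rangle$. Since $\|D\E_{m-1}F\|\le\|\na_yF\|\le\cD$, it is $\lessapprox\ell^{-1/3}\chi[a]_n\cD$ by \eqref{dG} and Lemma \ref{corr}.
\smallskip

\emph{Fourth term.} By \eqref{test}, the induction hypothesis and Lemma \ref{corr}, it is bounded by
\[
\cD\big(\|\psi\|+\|\na_y\psi\|\big)+\ell^{-1/3}[D\psi]_m\,\cN\lessapprox\ell^{-1/3}\chi\,[a]_n\,\cN .
\]
As $\ell^{-1/3}\chi\le\chi/\tau$, this proves \eqref{goal}.
\end{proof}

\section{Some further remarks on hypercontractivity and entropy.}

The proof of Theorem \ref{nohyp} rests on the following picture. In a cold field the cosine is not averaged by the fluctuations, and it can hold the field at a distance of order $\eps^{-\alpha}$ from the origin. Such a state has an entropy of order $\eps^{-2\alpha}$ per unit area. There are only $\eps^{-2}$ degrees of freedom per unit area to keep cold, and the bath heats each of them at the rate $\gamma$. When $\alpha>1$, maintaining this state is much cheaper than creating it.

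\begin{proof}[Proof of Theorem \ref{nohyp}]
Here the constants may depend on $\beta,z,\gamma,q$, and $\Ent(\cdot|\cdot)$ is the relative entropy. For small $\eps$, the intermediate value theorem provides a solution of $a=2zb\,\eps^{-\alpha}\sin(ba)$ with
\[
|z|b\,\eps^{-\alpha}\le a\le|z|b\,\eps^{-\alpha}+2\pi/b .
\]
The constant field $a$ satisfies $Aa+\na V(a)=0$. Let $T=\eps^{\alpha-1}$, and let $\nu$ be the Gaussian law with density proportional to $\exp(-[(\ph-a)\cdot A(\ph-a)+|p|^2]/(2T))$. Comparing $\mu$ with the Gaussian measure obtained for $z=0$, we get for small $\eps$
\begin{equation}\label{entnu}
\Ent(\nu|\mu)\ge\tfrac12L^2a^2-2\sup|V|\ge c\,L^2\eps^{-2\alpha}.
\end{equation}
The law $\nu$ is invariant for
\[
\mathrm d\ph_t=p_t\dd t,\qquad\mathrm dp_t=-A(\ph_t-a)\dd t-\frac\gamma T\,p_t\dd t+\sqrt{2\gamma}\dd W_t .
\]
Let $\mathbb Q$ be the law on $[0,t]$ of this stationary process, and $\mathbb P$ that of the stationary Langevin diffusion. The two drifts differ by $\na V(\ph)-\na V(a)-\gamma(T^{-1}-1)p$. As $\na V$ is $2|z|\beta\eps^{-\alpha}$-Lipschitz and $\mathrm{tr}A^{-1}\le CL^2\ln(1/\eps)$,
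\begin{equation}\label{cost}
\int\Big(|\na V(\ph)-\na V(a)|^2+\frac{|p|^2}{T^2}\Big)\dd\nu\le CL^2\Big(\eps^{-2\alpha}T\ln\frac1\eps+\frac{\eps^{-2}}T\Big)\le CL^2\eps^{-1-\alpha}\ln\frac1\eps .
\end{equation}
By Girsanov's theorem, $\Ent(\mathbb Q|\mathbb P)\le\Ent(\nu|\mu)+CtL^2\eps^{-1-\alpha}\ln(1/\eps)$.

Let $h=\mathrm d\nu/\mathrm d\mu$ and $Y=h^{1-1/q}(\ph_0,p_0)\,h^{1/2}(\ph_t,p_t)$. H\"older's inequality gives $\E_{\mathbb P}Y\le\|P_t\|_{\mathbb L^2\to\mathbb L^q}$. The variational formula for the entropy then yields
\[
\Big(\frac32-\frac1q\Big)\Ent(\nu|\mu)=\E_{\mathbb Q}\ln Y\le\Ent(\mathbb Q|\mathbb P)+\ln\|P_t\|_{\mathbb L^2\to\mathbb L^q}.
\]
Since $\frac32-\frac1q>1$, the result follows from \eqref{entnu}.
\end{proof}

\begin{rmq}\label{entropy}
By duality and interpolation, Theorem \ref{main} gives a uniform exponential decay of densities in $\mathbb L^q(\mu)$ for all $1<q\le2$. Since $r\ln r-r+1\le C_q|r-1|^q$, the entropy then decays at a uniform exponential rate, with a prefactor depending on the $\mathbb L^q$ norm of the initial density.

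We have not proved an estimate $\Ent(\mu_t|\mu)\le Ce^{-ct}\Ent(\mu_0|\mu)$ for all initial laws. For $\beta>4\pi$ it cannot come from a uniform space-time log-Sobolev inequality in the sense of \cite{LL2}. Such an inequality bounds the entropy of a path of measures by its Fisher information in $p$ plus the mean square of the additional force which drives it. For the constant path $\nu$ both quantities are bounded by \eqref{cost}. By \eqref{entnu} the constant is therefore at least $c\,\eps^{1-\alpha}/\ln(1/\eps)$. \hfill$\diamondsuit$
\end{rmq}

\begin{rmq}
The condition $\alpha<4/3$ is used in Lemma \ref{pol}, and more seriously in the choice of $\tau$. The averaged force has size $\ell^{3/2-\alpha}\tau^{-1/2}$, while the action of the force on the corrector has size $\ell^{5/2-2\alpha}\tau^{1/2}$. Both can be small only if their product $\ell^{4-3\alpha}$ is. To approach the value $6\pi$, which \cite{Zine} identifies as critical for the hyperbolic model, one would have to average in time the terms of higher order as well. \hfill$\diamondsuit$
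\end{rmq}

\end{document}
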